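\documentclass[aps,onecolumn,11pt,pre]{revtex4-1}

\usepackage{amsfonts,amsmath,amsthm,xspace}

\newcommand{\vpcf}{\textsc{vpcf}\xspace}
\newcommand{\bcc}{\textsc{bcc}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp lower bounds for the Voronoi pair correlation function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Voronoi pair correlation function compares the mean number $u(k)$ of
particles at Voronoi distance $k$ with its ideal gas value. Among a few
simulated systems, it was found to be smallest for the hexagonal and
body-centered cubic crystals. Here we prove lower bounds for every system
with a density and a limit shape. In the plane, $u(k)\ge(6-o(1))k$, so the
hexagonal crystal is optimal. Moreover, the excess of the growth rate over $6$
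bounds the concentration of defects linearly, and isotropic systems have
growth rate at least $2\pi^2/3$. In space, $u(k)\ge(36/\pi-o(1))k^2$. The
body-centered cubic coefficient $12$ is within five percent of this bound, is
exceeded by every isotropic system, and is the exact minimum among systems
with spherical shells.
\end{abstract}

\maketitle

\section{Introduction}

The arrangement of particles in a material is often described better by their
neighbor relations than by their coordinates. Counts of cells in successive
layers around a central cell have long been used to compare froths, grain
structures and crystals \cite{abr,ast,mlms}. Worlitzer, Ariel and Lazar
\cite{wal} built from such counts the \textit{Voronoi pair correlation
function} (\vpcf), $v(k)=u(k)/u_{\rm id}(k)$. Here $u(k)$ is the mean number of
particles $k$ cells away from a given one, and $u_{\rm id}(k)$ is the same
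quantity for an ideal gas. They showed numerically that the limit $v(\infty)$
responds to clustering, to rare defects, and to the onset of hyperuniformity.

The possible range of this quantity, however, was not determined. The
hexagonal crystal, with $u(k)=6k$, had the smallest \vpcf among the planar
systems of Ref.~\cite{wal}. The body-centered cubic (\bcc) crystal, with
$u(k)=12k^2+2$, had the smallest among the spatial ones. Examples cannot tell
us whether another structure lies lower, or whether a value near the
crystalline one implies crystalline order.

In this paper we address these questions for all \textit{regular} systems,
meaning those that have a density and whose Voronoi distance approaches a norm
at large scales. We prove the following.

i.~Every regular planar system has $\liminf u(k)/k\ge6$. Its cumulative growth
rate $\sigma$ satisfies $\sigma\ge6+c\,\delta$, where $\delta$ is the mean
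absolute deviation of the number of neighbors from six and $c>0$ is an
absolute constant. Both the value $6$ and the linear dependence on $\delta$
are optimal.

ii.~Every isotropic regular planar system has $\sigma\ge2\pi^2/3\approx6.58$.

iii.~Every regular spatial system has $\liminf u(k)/k^2\ge36/\pi\approx11.46$.
The bound rises to $4\pi$ for isotropic systems, and to the sharp value $12$
when the shells contain spheres. We do not obtain $12$ for arbitrary shells.

iv.~Finite variance of the number of neighbors, suggested in Ref.~\cite{wal}
as a condition for linear growth, is not sufficient. Even in a planar crystal,
$u(k)/k$ need not converge.

The normalization $u_{\rm id}$ cancels when two systems are compared, so none
of these comparisons depends on a fitted constant.

\section{A topological counting principle}

Let $X\subset\R^d$ be a set of particles whose Delaunay complex is a locally
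finite triangulation of $\R^d$; degenerate configurations are perturbed first.
Our bounds use no other property of the Delaunay construction. The Voronoi
distance $D$ is the graph distance in this triangulation. We write $p_i(k)$
for the number of $k$-neighbors of particle $i$, that is, particles at
distance $k$ from it, and we always place particle $i$ at the origin. Then
$u(k)$ is the mean of $p_i(k)$ over a unit cell of a crystal, or its
expectation for the typical particle of a stationary process.

We call $X$ \textit{regular} if there are a norm $\|\cdot\|$ and a number
$0<\rho<\infty$ such that, as $R\to\infty$,
\begin{equation}
\max_{x,y\in X,\ |x|,|y|\le R}\big|D(x,y)-\|x-y\|\big|=o(R),
\qquad
\frac{\#(X\cap RW)}{R^d}\to\rho|W|
\label{regular}
\end{equation}
for every convex body $W$. The unit ball $B$ of the norm is the \textit{limit
shape}. Its dual $K$ consists of the linear functionals $\xi$ with
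$|\xi(x)|\le\|x\|$ for all $x$.

All periodic crystals are regular \cite{burago}. For random systems,
regularity follows from shape theorems \cite{vw,ziesche}. Ziesche
\cite{ziesche} proves $D(0,x)=\|x\|+o(|x|)$ almost surely, with a
deterministic norm, under three assumptions. The tessellation is ergodic under
each nonzero translation. The number of cells meeting a cube has a finite
moment of order above $d$. Finally, the tessellation is tame, which limits the
frequency of very small and very large cells along connected sets. The Poisson
process is the basic example; see Ref.~\cite{ziesche2} for others.

To deduce the two-point estimate in Eq.~\ref{regular}, fix $\eta>0$. Call a
base point good if the one-point estimate holds there with error at most
$\eta|x|+M$. For large $M$, good points have positive density. By the ergodic
theorem, every point in the ball of radius $R$ is then within $o(R)$ of a good
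point, and the triangle inequality gives the estimate with error $O(\eta R)$.

In a regular system, the $k$-neighbors lie within $o(k)$ of $k\,\partial B$,
and simplices meeting the ball of radius $R$ have diameter $o(R)$. The
\textit{cumulative growth rate}
\begin{equation}
\sigma=\lim_{k\to\infty}\frac{d}{k^d}\sum_{j\le k}p_i(j)=d\rho|B|
\end{equation}
therefore exists. By Fatou's lemma, our lower bounds on
$\liminf p_i(k)/k^{d-1}$ also hold for $\liminf u(k)/k^{d-1}$. Likewise, our
lower bounds on $\sigma$ hold for $\lim u(k)/k^{d-1}$ whenever that limit
exists.

\textit{Counting particles.}
We label particles by integer approximations of linear functions. For
$\xi\in K$ and a large integer $k$, set
\begin{equation}
f_\xi(x)=\min_{y\in X\cap3kB}\big(\lfloor\xi(y)\rfloor+D(y,x)\big),
\qquad x\in X .
\end{equation}
Like $D(0,\cdot)$, this function is integer valued and changes by at most one
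along each edge. Extend both functions affinely over simplices. By
Eq.~\ref{regular},
\begin{equation}
f_\xi(kx)/k\to\xi(x),\qquad D(0,kx)/k\to\|x\|
\label{limits}
\end{equation}
uniformly for $x\in2B$.

\begin{lemma}\label{count}
Let each coordinate of $F:\R^d\to\R^d$ be one of these functions, and let
$\phi$ be the corresponding limit in Eq.~\ref{limits}. Suppose that $\phi$ is
injective on the closure of an open set $\Omega\subset2B$, and that
$Z\subset\phi(\Omega)$ is compact. For large $k$ and all $z\in Z$,
\[
\deg(F,k\Omega,kz)=\deg(\phi,\Omega,z)=\pm1 .
\]
Moreover, every integer point of $kZ$ is the value of $F$ at a particle within
$o(k)$ of $k\Omega$.
\end{lemma}

\begin{proof}
An injective continuous map has degree $\pm1$ over its image. Since $Z$ has
positive distance from $\phi(\partial\Omega)$, uniform convergence preserves
this degree. In particular, each integer point of $kZ$ equals $F(x)$ for some
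$x\in k\Omega$. Write $x$ as a convex combination, with positive weights, of
the vertices of a simplex. On these vertices each coordinate of $F$ takes at
most two values, and they are consecutive integers. The combination can be an
integer only if the coordinate is constant. Hence $F$ equals $F(x)$ at each of
these vertices.
\end{proof}

\begin{theorem}\label{shell}
Every particle of a regular system satisfies
\begin{equation}
\liminf_{k\to\infty}\frac{p_i(k)}{k^{d-1}}\ \ge\
\mathcal A(B):=\int_{\partial B}\ \max_{\xi_1,\dots,\xi_{d-1}\in K}
|\xi_1\wedge\dots\wedge\xi_{d-1}| ,
\end{equation}
where the maximum is taken separately on each tangent plane.
\end{theorem}

The quantity $\mathcal A(B)$ is known as the mass$^*$ area of the unit sphere
\cite{apt}. For $d=2$ it is the length of $\partial B$ in its own norm. If $B$
is a ball, it is the ordinary area of the Euclidean unit sphere.

\begin{proof}
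Let $\mu_k$ place mass $k^{1-d}$ at $x/k$ for each $k$-neighbor $x$. We may
assume that the lower limit is finite. Pass to a subsequence that attains it
and along which $\mu_k$ converges weakly to a measure $\mu$ on $\partial B$.

Fix independent $\xi_1,\dots,\xi_{d-1}\in K$, put $L=(\xi_1,\dots,\xi_{d-1})$,
and let $e$ span the kernel of $L$. Consider the open set
\[
O=\{x:\ \|x-te\|<\|x\|\ \text{for some }t>0\}.
\]
By convexity, the norm increases strictly in the direction $e$ on $O$. Hence
$\phi=(L,\|\cdot\|)$ is injective on $O$. Also, $L$ maps the sheet
$\Sigma=O\cap\partial B$ homeomorphically onto the interior of $L(B)$.

Let $Q\subset\Sigma$ be the preimage of a closed box in this interior. Apply
Lemma~\ref{count} to $F=(f_{\xi_1},\dots,f_{\xi_{d-1}},D(0,\cdot))$, with
$Z=L(Q)\times\{1\}$ and with $\Omega$ a small neighborhood of $Q$. Different
integer points of $kL(Q)$ yield different $k$-neighbors within $o(k)$ of
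$k\Omega$. Letting $k\to\infty$ and then shrinking $\Omega$ gives
\[
\mu(Q)\ge|L(Q)|=\int_Q|\xi_1\wedge\dots\wedge\xi_{d-1}| .
\]
Thus $\mu$ dominates $|\xi_1\wedge\dots\wedge\xi_{d-1}|$ on $\Sigma$, and
similarly on $-\Sigma$. At almost every other point of $\partial B$, the
tangent plane contains $e$ and the form vanishes. The density of $\mu$
therefore dominates the form almost everywhere. Taking the supremum over a
countable dense family of tuples $(\xi_j)$ proves the theorem.
\end{proof}

\textit{Counting triangles.}
For disks and spheres, Euler's formula can improve on Theorem~\ref{shell}.
Give $\R^N$ the maximum norm. The Holmes--Thompson area of a Lipschitz map
$\psi$ from a surface to $\R^N$ is
\begin{equation}
\area(\psi)=\frac1\pi\int\big|\conv\{\pm d\psi_1,\dots,\pm d\psi_N\}\big| ,
\label{ht}
\end{equation}
computed in any local coordinates.

Fix a small $\eta>0$ and choose $\xi_1,\dots,\xi_N\in K$ with
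$\conv\{\pm\xi_j\}\supset(1-\eta)K$. Put
\[
\iota=(\xi_1,\dots,\xi_N),\qquad
\Phi_k=(f_{\xi_1},\dots,f_{\xi_N})/k,\qquad g_k=P\Phi_k,
\]
where $P$ is a fixed linear left inverse of $\iota$. On $2kB$ we have
$\Phi_k(x)=\iota(x/k)+o(1)$ and $g_k(x)=x/k+o(1)$.

Give a Delaunay triangle $T$ coordinates in which its vertices are $(0,0)$,
$(1,0)$ and $(0,1)$. Each $df_\xi=(m,n)$ lies in the hexagon
$|m|,|n|,|m-n|\le1$, which has area $3$. Hence
\begin{equation}
\area(\Phi_k|_T)\le\frac{3}{2\pi k^2}.
\label{triangle}
\end{equation}

We will also move curves onto the limit shape. Let $\Gamma$ be a closed
polygon contained in simplices whose vertices are $k$-neighbors, and suppose
that $\Phi_k|_\Gamma$ has length $O(1)$. Then
$\gamma=g_k/\|g_k\|:\Gamma\to\partial B$ has length $O(1)$, and $\iota\gamma$
is uniformly within $o(1)$ of $\Phi_k|_\Gamma$. The straight homotopy between
these two curves thus has area $o(1)$. We call it the \textit{collar} of
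$\Gamma$. A further Lipschitz homotopy inside a fixed convex curve has rank at
most one, so it adds no area.

The next lemma restates results of Ivanov \cite{ivanov} and Sch\"affer
\cite{schaffer}. It is derived in the appendix.

\begin{lemma}\label{filling}
(a) Let $d=2$. If a Lipschitz map $\psi:B\to\R^N$ agrees with $\iota$ on
$\partial B$, then $\area(\psi)\ge(1-\eta)^2|B||K|/\pi$.

(b) Let $d=3$. There is a neighborhood $U$ of $\iota(\partial B)$ such that
every odd Lipschitz map $\psi:S^2\to U$ has
$\area(\psi)\ge36(1-2\eta)^2/\pi$.
\end{lemma}

\section{Examples}

We now apply these tools, first in the plane and then in space.

\subsection{Poisson process and other isotropic systems}

We call a regular system \textit{isotropic} if $B$ is a ball. This holds for
the ideal gas, and for every ergodic regular process with a rotation invariant
law. In the plane, Theorem~\ref{shell} then gives $\liminf p_i(k)/k\ge2\pi$.
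The cumulative rate obeys a stronger bound.

\begin{theorem}\label{iso}
Every regular planar system satisfies $\sigma\ge\frac23|B||K|$. In particular,
$\sigma\ge2\pi^2/3$ if the system is isotropic.
\end{theorem}

\begin{proof}
Since $\sum_{j\le k}p_i(j)=O(k^2)$, we can let $k\to\infty$ along a sequence
with $p_i(k)=O(k)$. Consider the union of all triangles having a vertex at
distance less than $k$. Each boundary edge of this union joins two
$k$-neighbors. These edges decompose into simple cycles, and by parity one
cycle $\Gamma$ encloses the origin.

The disk $\Delta$ bounded by $\Gamma$ lies in $(1+o(1))kB$. By Euler's
formula, it has at most $(2\rho|B|+o(1))k^2=(\sigma+o(1))k^2$ triangles.
Equation~\ref{triangle} gives $\area(\Phi_k|_\Delta)\le3\sigma/(2\pi)+o(1)$.

Attach the collar of $\Gamma$. Its outer curve winds once around $\partial B$,
and we deform it inside $\partial B$ to a constant speed parametrization.
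After reparametrizing the enlarged disk by $B$, Lemma~\ref{filling}(a) gives
$3\sigma/(2\pi)\ge(1-\eta)^2|B||K|/\pi$. Now let $\eta\to0$. If $B$ is a disk,
then $|B||K|=\pi^2$.
\end{proof}

For the ideal gas, this bound is far below the slope $12.58$ fitted in
Ref.~\cite{wal}. Its interest lies in highly ordered systems. An isotropic
polycrystal, however large its grains, has a growth rate at least
$\pi^2/9\approx1.097$ times that of a single hexagonal crystal.

\subsection{Hexagonal lattice}

Let $n_x$ be the number of nearest neighbors of particle $x$. We measure the
concentration of defects by
\begin{equation}
\delta=\limsup_{k\to\infty}\frac{1}{\#(X\cap kB)}\sum_{x\in X\cap kB}|n_x-6| .
\end{equation}

\begin{theorem}\label{hex}
There is an absolute constant $c>0$ such that every regular planar system
satisfies
\begin{equation}
\liminf_{k\to\infty}\frac{p_i(k)}{k}\ge6\quad\text{for all }i,
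\qquad\text{and}\qquad \sigma\ge6+c\,\delta .
\end{equation}
For a crystal or an ergodic process, $\sigma=6$ if and only if the Delaunay
triangulation is (almost surely) isomorphic to that of the hexagonal lattice.
\end{theorem}

To prepare for the proof, identify a vector $z$ with the functional
$x\mapsto z\wedge x$. Rescale lengths so that
\begin{equation}
\max_{z,z'\in K}z\wedge z'=1 .
\label{scale}
\end{equation}
This changes neither $\sigma$ nor $\delta$. We need the following fact, which
is proved in the appendix.

\begin{lemma}\label{stable}
Under Eq.~\ref{scale}, $|B|=3+\epsilon$ with $\epsilon\ge0$. There are
$z_1,z_2,z_3\in K$ with $z_a\wedge z_b\ge1-C\epsilon$ for all $a<b$, where $C$
is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{hex}]
The first inequality follows from Theorem~\ref{shell} and Go\l\c{a}b's bound
$\mathcal A(B)\ge6$ \cite{apt}. That bound holds because a hexagon with sides
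of norm one can be inscribed in $\partial B$.

For the second inequality, consider the triangles that meet $kB$. By Euler's
formula there are at most $(2\rho|B|+o(1))k^2$ of them. For $z,z'\in K$, the
map $(f_z,f_{z'})$ sends the vertices of each triangle to corners of a unit
square. The signed area of the image is therefore $0$ or $\pm\frac12$. Call
the triangle \textit{positive} for $(z,z')$ if this area is $\frac12$.

If $z\wedge z'>0$, then Lemma~\ref{count} applies with degree $+1$ on the
interior of $B$. The images of the positive triangles must then cover an area
of at least $(z\wedge z')|B|k^2-o(k^2)$. So the number of triangles that are
not positive is at most
\begin{equation}
2(\rho-z\wedge z')|B|k^2+o(k^2).
\label{bad}
\end{equation}
This bound is trivial if $z\wedge z'\le0$. Since the number is nonnegative,
Eq.~\ref{scale} gives $\rho\ge1$. Consequently
\begin{equation}
\sigma-6=2\rho(3+\epsilon)-6\ge6(\rho-1)+2\epsilon .
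\label{excess}
\end{equation}

Take $z_1,z_2,z_3$ from Lemma~\ref{stable} and write $f_a=f_{z_a}$. Call a
triangle \textit{perfect} if it is positive for all three pairs $(z_a,z_b)$
with $a<b$. By Eq.~\ref{bad}, the number $I_k$ of imperfect triangles meeting
$kB$ satisfies
\[
I_k\le6(\rho-1+C\epsilon)|B|k^2+o(k^2).
\]

On a perfect triangle, $df_1\wedge df_2=df_2\wedge df_3=df_1\wedge df_3\neq0$,
which forces $df_2=df_1+df_3$. The increment of $(f_1,f_3)$ along any of its
edges therefore belongs to
\[
E=\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\]
Suppose that all triangles around a particle $x$ are perfect, and list the
edges leaving $x$ counterclockwise. Consecutive increments have determinant
$+1$ and differ by an element of $E$. Each increment is thus the successor of
the previous one in the cyclic order of $E$. It follows that $n_x$ is a
multiple of six.

Every particle with $n_x<6$ is therefore a vertex of an imperfect triangle.
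Since $n_x\ge3$, summing over $x\in X\cap kB$ gives $\sum(6-n_x)_+\le9I_k$.
All edges at these particles lie in $(1+o(1))kB$, so Euler's formula also
gives $\sum(n_x-6)\le o(k^2)$. Using $|n-6|=(n-6)+2(6-n)_+$ and $\rho\ge1$, we
obtain
\[
\delta\le108\,(\rho-1+C\epsilon).
\]
Together with Eq.~\ref{excess}, this proves $\sigma\ge6+c\,\delta$.

For a crystal or an ergodic process, $\delta$ is the mean of $|n_x-6|$. Hence
$\sigma=6$ forces every particle to have six neighbors. Making all triangles
equilateral then produces a complete, flat, simply connected surface, so the
triangulation is that of the hexagonal lattice. Conversely, that triangulation
has $p_i(k)=6k$.
\end{proof}

If we use the fitted ideal gas slope, these results read as follows. Whenever
$v(\infty)$ exists for a regular planar system, it is at least $0.477$, and at
least $0.523$ in the isotropic case.

\subsection{Crystal with interstitials}

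Take a hexagonal lattice $\Lambda$, one of its triangles $T$, and a large
integer $m$. Insert a particle at the center of $T+w$ for each
$w\in m\Lambda$. Each new particle lies on the circumcircles of the three
adjacent triangles. Break these ties by pushing the far vertices of those
triangles slightly outward. Then all old edges survive, and each interstitial
has exactly three neighbors. Distances between lattice particles are
unchanged. With $t=m^{-2}$ we have
\[
\sigma=6(1+t),\qquad \delta=\frac{6t}{1+t}.
\]
Hence the linear dependence on $\delta$ in Theorem~\ref{hex} is optimal, and
$c\le1$.

This example also explains why we work with lower limits and cumulative rates.
An interstitial has $6k-3$ lattice particles at distance $k$. The
interstitials in $T$ and $T+w$, with $w\ne0$, are at distance $\|w\|+1$, where
$\|w\|$ is the lattice distance. Counting ordered pairs gives
\begin{equation}
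(1+t)\,u(k)=6k+2t(6k-3)+\frac{6t(k-1)}{m}\,\mathbf 1_{\{k\equiv1\bmod m\}} .
\end{equation}
Thus $u(k)/k$ does not converge.

\subsection{Layered process}

Bounded coordination does not imply linear growth. Fix $0<\alpha<1$ and
$1<\beta<1/\alpha$. Let $G_l$, $l\in\mathbb Z$, be independent nonnegative
integers with $\mathbb P(G_l\ge n)=2^{-\beta n}$, and set
\[
h_j=\max_l\,(G_l-|j-l|).
\]
This sequence is stationary and ergodic. It satisfies $h_j\ge0$,
$|h_{j+1}-h_j|\le1$ and $\mathbb P(h_j\ge n)\le3\cdot2^{-\beta n}$.

Place particles in horizontal rows. Row $j$ has spacing $2^{h_j}$ and an
independent uniform offset, and it lies a distance $2^{h_j}+2^{h_{j+1}}$ below
row $j+1$. The mean gap is finite. The usual length-biased choice of origin
therefore gives a stationary ergodic process of finite positive density.

The disk with two consecutive particles of a row as its diameter contains no
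other particle. Each row is thus a path of Delaunay edges, and all other edges
join adjacent rows. Assign to each particle the interval of abscissas nearest
to it within its row. A Delaunay triangle joins an edge of one row to the
particle of an adjacent row that is nearest to the midpoint of that edge.
Hence particles in adjacent rows are neighbors exactly when their intervals
overlap. Every particle has at most $2+3+3=8$ neighbors.

Start from a particle in row $0$. Since $\alpha\beta<1$, the Borel--Cantelli
lemma shows that, for all large $k$, some row $0\le j\le k/3$ has spacing at
least $k^\alpha$. Go up to this row, take at most $k/3$ steps along it, and
follow a vertical line to any row between $0$ and $k/3$. In at most $k$ steps
we reach at least $\lfloor k/3\rfloor k^\alpha\sum_{0\le j\le k/3}2^{-h_j}$
particles. The ergodic theorem and Fatou's lemma give
\begin{equation}
\liminf_{k\to\infty}k^{-2-\alpha}\sum_{j\le k}u(j)>0 .
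\end{equation}
So $u(k)/k$ is unbounded, although no cell has more than eight sides.

\subsection{Three dimensional systems}

We say that the $k$-shell of particle $i$ is \textit{spherical} if some
Delaunay triangles, all of whose vertices are $k$-neighbors, form a
topological sphere enclosing particle $i$. The shell may contain further
particles.

The \bcc lattice can be identified with $\mathbb Z^4/\mathbb Z(1,1,1,1)$,
triangulated by the planes $x_a-x_b\in\mathbb Z$. Then
$D(0,x)=\max_a x_a-\min_a x_a$, and there are $(k+1)^4-k^4$ particles within
distance $k$. Each shell has $12k^2+2$ particles and triangulates the surface
of a rhombic dodecahedron, so it is spherical.

\begin{theorem}\label{three}
For every particle of a regular three-dimensional system,
$\liminf p_i(k)/k^2$ is at least

(a) $36/\pi$ in general;

(b) $4\pi$ if the system is isotropic;

(c) $12$ if its $k$-shell is spherical for all large $k$.

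\noindent The \bcc crystal attains the bound in (c).
\end{theorem}

\begin{proof}
(a) Let $K'$ be a symmetric planar convex body, scaled so that
$\max_{z,z'\in K'}z\wedge z'=1$. Then $K'$ lies in its polar rotated by a right
angle. The Blaschke--Santal\'o inequality $|K'||K'^\circ|\le\pi^2$ gives
$|K'|\le\pi$. Applying this on each tangent plane in Eq.~\ref{ht} shows that
$\area(\iota|_{\partial B})\le\mathcal A(B)$. The radial parametrization of
$\partial B$ is odd, so Lemma~\ref{filling}(b) with $\eta\to0$ gives
$\mathcal A(B)\ge36/\pi$. Now apply Theorem~\ref{shell}.

(b) This is Theorem~\ref{shell} with $B$ a ball.

(c) The sphere in a shell need not be centrally symmetric. We will cut it in
two and symmetrize the smaller part. Pass to a subsequence attaining the lower
limit, which we may assume is finite, and let $M_k$ be the sphere. It has
fewer than $2p_i(k)=O(k^2)$ triangles. By Eq.~\ref{triangle},
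\begin{equation}
\area(\Phi_k|_{M_k})\le\frac{3\,p_i(k)}{\pi k^2}.
\label{sphere}
\end{equation}

On $M_k$ we have $g_k(x)=x/k+o(1)$ and $\|g_k\|\to1$. Hence $g_k$ has degree
$\pm1$ about the origin. It maps each triangle affinely to a set of diameter
$O(1/k)$. A uniformly random plane through the origin meets such a set with
probability $O(1/k)$. Some plane $H$ through the origin therefore meets the
images of only $O(k)$ triangles and avoids the images of all vertices.

The set $M_k\cap g_k^{-1}(H)$ is a disjoint union of simple closed polygons,
and their images under $\Phi_k$ have total length $O(1)$. Orient them as the
boundary of the preimage of one half-space. The winding numbers of their
$g_k$-images about the origin of $H$ then add up to $\pm1$. So one polygon
$\Gamma$ has an odd winding number $w$.

Since $M_k$ is a sphere, $\Gamma$ divides it into two disks. Let $\Delta$ be
the one on which $\Phi_k$ has smaller area, and attach the collar of $\Gamma$
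to it. The curve $\gamma$ lies in $H\cap\partial B$. Deform it inside this
convex curve to a constant speed map from the round circle that winds $w$
times. Because $w$ is odd, this map sends antipodal points to antipodal
points.

Regard the enlarged disk as a hemisphere, and extend the map to the other
hemisphere by $\psi(-x)=-\psi(x)$. The result is an odd Lipschitz map $\psi$
of $S^2$. Its image is within $o(1)$ of $\iota(\partial B)$, and so lies in
$U$ for large $k$. By Lemma~\ref{filling}(b) and Eq.~\ref{sphere},
\[
\frac{36(1-2\eta)^2}{\pi}\le\area(\psi)
\le2\area(\Phi_k|_\Delta)+o(1)\le\frac{3\,p_i(k)}{\pi k^2}+o(1).
\]
Letting $k\to\infty$ and then $\eta\to0$ proves (c).
\end{proof}

\section{Discussion}

In the plane, the low end of the \vpcf now has a definite meaning. No regular
system lies asymptotically below the hexagonal crystal, and a system that
comes close must have few defects and cannot be isotropic. In space, no
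regular system lies asymptotically below $3/\pi\approx0.955$ times the \bcc
value.

Our results connect the shell analysis of cellular structures
\cite{abr,ast,wal} with metric geometry. Shape theorems \cite{vw,ziesche} show
that $\sigma$ exists, but give no universal bound on it. Benjamini and
Georgakopoulos \cite{bg} showed that planar triangulations of uniformly
subquadratic growth resemble trees, a result about the exponent and not the
constant. Burago and Ivanov \cite{bi95,bi02} proved sharp asymptotic volume
bounds for periodic Riemannian metrics and for periodic planar Finsler
metrics. Theorem~\ref{iso} is a discrete counterpart of the latter bound.

Several ingredients are borrowed. The degree argument in Lemma~\ref{count} is
a form of the discrete length--volume inequality of Kinneberg
\cite{kinneberg}; Briggs and Wells \cite{bw} obtain related vertex counts for
fillings of a cycle. Cossarini \cite{cossarini} developed the relation between
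discrete surfaces and Holmes--Thompson area. The bound $36/\pi$ for the area
of a normed unit sphere, obtained by combining the theorems of Ivanov and
Sch\"affer, is due to \'Alvarez Paiva; see Ref.~\cite{apt}. The inequality
$|B|\ge3$ in Lemma~\ref{stable} is the classical bound for circumscribed
parallelograms \cite{ps}. To our knowledge, the bounds on individual shells,
including the sharp constants $6$ and $12$, and the defect inequality are new.

Several questions remain open. Spherical shells are a real restriction,
similar in spirit to the shell-structured froths of Ref.~\cite{abr}. For
anisotropic systems whose shells have handles, we have not closed the gap
between $36/\pi$ and $12$. We do not know the best constant $c$, or whether
$2\pi^2/3$ is optimal. We have not verified regularity for the Vicsek and
random organization models. Finally, for the ideal gas the cumulative rate
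exists, but we have not shown that $u_{\rm id}(k)/k$ itself converges.

\appendix

\section{Geometry of the limit shape}

\textit{Proof of Lemma~\ref{filling}.}
We use Theorems 2 and 3 of Ref.~\cite{ivanov}. Both concern smooth,
quadratically convex Finsler metrics and Holmes--Thompson area. The first
states that if all geodesics of a metric on a disk are minimal, then any
metric on the disk with boundary distances at least as large has at least as
large an area. The second states that a reversible metric on the projective
plane has area at least $2\ell^2/\pi$ if all noncontractible loops have length
at least $\ell$.

To apply these theorems to a Lipschitz map $\psi$, we make three
approximations. First mollify $\psi$. Then append a small multiple of the
position vector as extra coordinates, which produces an immersion. Finally,
replace the maximum norm by a nearby smooth, quadratically convex norm. The
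pullback is now a Finsler metric of the required kind. Its area tends to
$\area(\psi)$ by bounded convergence.

For (a), first extend $\psi$ by $\iota$ outside $B$, and work on a large round
disk. An even mollifier leaves the map linear near the boundary of this disk.
The boundary distances are then at least those of the flat metric induced by
that linear map. The first theorem gives, in the limit,
\[
\area(\psi)\ge\area(\iota|_B)=|B|\,|\conv\{\pm\xi_j\}|/\pi
\ge(1-\eta)^2|B||K|/\pi .
\]

For (b), we need Sch\"affer's bound \cite{schaffer}: for $d=3$, every path on
$\partial B$ between antipodal points has length at least $3$ in the norm
$\|\cdot\|$. We include a proof. Suppose that a unit speed path $q$ of this
kind has length $\ell<3$, and extend it by $q(t+\ell)=-q(t)$. Put
\[
b_1=q(t),\qquad b_2=-q(t+\ell/3),\qquad b_3=q(t+2\ell/3).
\]
These are unit vectors with $\|b_a+b_{a'}\|<1$ for $a\ne a'$. Their
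determinant changes sign when $t$ increases by $\ell/3$. So for some $t$ there
is a nontrivial relation $\sum\lambda_ab_a=0$.

Choose $\zeta_a\in K$ with $\zeta_a(b_a)=1$. Then $\zeta_a(b_{a'})<0$ for
$a'\ne a$. Up to relabeling and an overall sign, there are two cases. If
$\lambda_1>0\ge\lambda_2,\lambda_3$, applying $\zeta_1$ to the relation gives
a contradiction. If $0\le\lambda_1\le\lambda_2\le\lambda_3$, apply $\zeta_3$
to
\[
\lambda_2(b_1+b_2)=(\lambda_2-\lambda_1)b_1-\lambda_3b_3 .
\]
This gives $\lambda_2\|b_1+b_2\|\ge\lambda_3>0$, which is also impossible.

Paths on $\iota(\partial B)$ between antipodal points thus have length at
least $3(1-\eta)$. By the Arzel\`a--Ascoli theorem and lower semicontinuity of
length, such paths in a sufficiently small open neighborhood $U$ have length
at least $3(1-2\eta)$. Mollify an odd map $\psi:S^2\to U$ by averaging over
small rotations, which keeps it odd and inside $U$. The pullback metric
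descends to the projective plane, where noncontractible loops lift to paths
between antipodal points. The second theorem gives
$\area(\psi)\ge2\cdot\frac2\pi\cdot9(1-2\eta)^2$, as required. \qed

\medskip
\textit{Proof of Lemma~\ref{stable}.}
The statement is preserved under Hausdorff limits, so we may assume that
$\partial B$ is smooth with positive curvature. All implied constants below
are absolute. Since $\|x\|=\max_{z\in K}z\wedge x$, Eq.~\ref{scale} gives
$K\subset B$.

Let $a,b\in\partial B$, with $b$ less than a half-turn counterclockwise from
$a$. Write $s(a,b)$ for twice the area of the sector between them. The maximum
of $y\wedge(b-a)$ over $y\in B$ is attained on the arc from $a$ to $b$, where
it equals twice the area of the quadrilateral $0ayb$. Hence
\begin{equation}
\|b-a\|\le\max_{y\in B}\,y\wedge(b-a)\le s(a,b).
\label{sector}
\end{equation}

Each $x_3\in\partial B$ determines an inscribed hexagon
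$x_1,x_2,x_3,-x_1,-x_2,-x_3$, listed counterclockwise, with $x_3=x_2-x_1$. The
hexagon depends smoothly on $x_3$, because $x_2$ is a transversal intersection
of $\partial B$ with $\partial B+x_3$. Its sides have norm one. By
Eq.~\ref{sector}, three consecutive sectors each have $s\ge1$, and these three
values add up to $|B|$. Thus $\epsilon\ge0$ and $s(x_1,x_2)\le1+\epsilon$. As
$x_3$ is arbitrary, Eq.~\ref{sector} also gives
\begin{equation}
|a\wedge b|\le(1+\epsilon)\|a\|\|b\|\qquad\text{for all }a,b\in\R^2 .
\label{wedge}
\end{equation}
Equivalently, $B\subset(1+\epsilon)K$. It therefore suffices to find three
vectors of norm at most $1+O(\epsilon)$ whose wedge products, taken in order,
are at least $1-O(\epsilon)$. We may assume that $\epsilon$ is small, since
otherwise the claim is trivial for large $C$.

We first choose a balanced hexagon. As $x_3$ goes once around $\partial B$, so
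do $x_1$ and $x_2$. Hence
\[
\oint(x_1+x_2)\wedge dx_3
=\oint\big(x_2\wedge dx_2-x_1\wedge dx_1+d(x_1\wedge x_2)\big)=0 .
\]
At some position, then, the tangent at $x_3$ is parallel to $x_1+x_2$. Take
$y\in K$ with $y\wedge x_3=1$; this vector is parallel to the same tangent. In
suitable area-preserving coordinates,
\[
y=(1,0),\quad x_3=(0,1),\quad
x_1=\big(1-\tfrac\lambda4,-\tfrac12\big),\quad
x_2=\big(1-\tfrac\lambda4,\tfrac12\big)
\]
for some $\lambda<4$. The three wedge products of $x_1,x_2,x_3$ all equal
$1-\lambda/4$. This triple works if $\lambda\le O(\epsilon)$, so we assume
$\lambda>0$.

By Eq.~\ref{wedge}, $(1+\epsilon)^{-1}\le\|y\|\le1$. Put
\[
w_1=2(y-x_1)=\big(\tfrac\lambda2,1\big),\qquad
w_2=2(x_2-y)=\big(-\tfrac\lambda2,1\big).
\]
Both vectors have norm at least one, because $y\wedge w_1=y\wedge w_2=1$.
Split the sector from $x_1$ to $x_2$ at $y/\|y\|$ and apply Eq.~\ref{sector}
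to each part. This gives $\|w_1\|+\|w_2\|\le2+O(\epsilon)$, so both norms are
$1+O(\epsilon)$. Since $w_1\wedge w_2=\lambda$, the triple $y,w_1,w_2$ works
if $\lambda\ge1-O(\epsilon)$.

It remains to show that, when $0<\lambda<1$, one of these two cases occurs.
The vectors $x_1,y,x_2,w_1,w_2,-x_1$ are in counterclockwise order and have
norm $1+O(\epsilon)$. Their consecutive wedge products are
\[
\tfrac12,\quad\tfrac12,\quad1-\tfrac\lambda2,\quad\lambda,\quad
1-\tfrac\lambda2 ,
\]
with sum $3$. Normalize these vectors to lie on $\partial B$. For each of the
five sectors, $s$ is at least the listed number minus $O(\epsilon)$. The five
values of $s$ add up to $3+\epsilon$, so each is also at most the listed
number plus $O(\epsilon)$. By Eq.~\ref{sector}, the two vectors
\[
w_1-x_2=\big(\tfrac{3\lambda}4-1,\tfrac12\big),\qquad
-x_1-w_2=\big(\tfrac{3\lambda}4-1,-\tfrac12\big)
\]
have norm at most $1-\lambda/2+O(\epsilon)$. Their wedge product is
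$1-3\lambda/4$. Equation~\ref{wedge} now yields
\[
1-\tfrac{3\lambda}4\le\big(1-\tfrac\lambda2\big)^2+O(\epsilon),
\]
that is, $\lambda(1-\lambda)=O(\epsilon)$. Thus $\lambda$ is within
$O(\epsilon)$ of $0$ or of $1$, which completes the proof. \qed

\end{document}
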